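# Sharp dispersive estimates and the resonance expansion for the Randall–Sundrum brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachelot proved that Kaluza–Klein waves in the RS2 model decay like $t^{-3/2}$ in a slab around the brane, for data in a weighted $L^1$ space. We prove this decay in the whole bulk and without a weight. We then find the optimal rate for every power weight; for his class of data it reaches $t^{-3}$. We also conjugate the Kaluza–Klein evolution to the flat one by an operator bounded on every $L^p$, $1<p<\infty$, which gives the full range of global Strichartz estimates. Finally, we prove an exact resonance expansion with remainder, and show that the resonances alone do not describe the late-time behaviour.

## 1. Introduction

Let $(x,z)\in\mathbb R^3\times\mathbb R$ and $r=1+|z|$. The gravitational fluctuations of the RS2 model solve $(\partial_t^2+H)\Phi=0$, where
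$$H=-\Delta_x+h,\qquad h=-\partial_z^2+\frac{15}{4r^2}-3\delta_0(z).$$
By [B1], both operators are self-adjoint and nonnegative, $\ker H=0$, and $\ker h$ is spanned by the unit vector $f_0=r^{-3/2}$. Put
$$\Phi(t)=\cos(t\sqrt H)\Phi_0+\frac{\sin(t\sqrt H)}{\sqrt H}\Phi_1,\qquad Pf=f-f_0\int_{\mathbb R} ff_0\,dz .$$
The massless graviton $(1-P)\Phi$ is $f_0(z)$ times a free wave on $\mathbb R^{1+3}$. We study the Kaluza–Klein tower $P\Phi$. Parity always refers to $z$. In all $L^1$ norms, derivatives are taken in $\{z\ne0\}$.

### Previous results

The main decay theorem of Bachelot [B1, Theorem 4.1] states that, for $0<\varepsilon\le\frac12$ and $\Phi_j=P\Phi_j\in D(H^{2-j})$,
$$\|\Phi(t)\|_{L^\infty(|z|\le R)}\le \frac{C_R}{|t|^{3/2}}\sum_{|\alpha|+j\le3}\Big(\frac1\varepsilon\|r^\varepsilon\partial_x^\alpha\Phi_j\|_1+\sum_{l=1}^{4-|\alpha|-j}\|\partial_z^l\partial_x^\alpha\Phi_j\|_1\Big).\tag{1}$$
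He also proves a weighted $L^2$–$L^\infty$ estimate with the same rate, and Strichartz estimates in $L^{10/3}_{t,x,z}$ and $L^\infty_zL^4_{t,x}$. All of these are restricted to the slab $|z|\le R$. He leaves open the problem of giving a rigorous meaning to the late-time expansion in resonances suggested by Seahra [S].

I know of no later improvement of these estimates. Sharper results exist for exactly homogeneous inverse-square potentials [B2, KoT, MSZ, QS], and in one dimension for potentials with at least $\int r|V|<\infty$ [DF]. They do not cover $h$, which has a critical tail, a point interaction and an eigenvalue at the threshold.

In the physics literature, the retarded Green function was written as a mode sum in [GT], and its asymptotics were studied in [T, M]. The exponent $-6$ in (9) below is due to Murakami [M], and I do not claim it.

### New results

We consider three classes of data, each with a pair of exponents $(a,b)$. For $\varepsilon\ge0$ put
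$$\gamma=\frac{\min(\varepsilon,a)+\min(\varepsilon,b)}2,\qquad \|f\|_{n,\varepsilon}=\sum_{|\alpha|\le n}\|r^\varepsilon\partial_{x,z}^\alpha f\|_1 .$$

| Class | $(a,b)$ | Decay exponent $\frac32+\gamma$ |
|---|---|---|
| (G) all data | $(\frac12,\frac12)$ | $\min(\frac32+\varepsilon,\ 2)$ |
| (K) $Pf=f$, as in (1) | $(\frac12,\frac52)$ | $\min(\frac32+\varepsilon,\ \frac74+\frac\varepsilon2,\ 3)$ |
| (O) odd data | $(\frac52,\frac52)$ | $\min(\frac32+\varepsilon,\ 4)$ |

**Theorem 1 (optimal decay).** Fix a class and $\varepsilon\ge0$. All data below belong to $L^2$ and to this class.

(i) For $\psi\in C_c^\infty(0,\infty)$, uniformly in $\lambda>0$ and $t\in\mathbb R$,
$$\|r^{-\varepsilon}e^{it\sqrt H}\psi(\sqrt H/\lambda)Pf\|_{L^\infty(\mathbb R^4)}\lesssim\lambda^{4+2\gamma}(1+\lambda|t|)^{-\frac32-\gamma}\|r^\varepsilon f\|_1.\tag{2}$$

(ii) If $N>\frac52+\gamma$ is an integer and $\Phi_j\in D(H^{\lfloor (N-j)/2\rfloor})$, then
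$$\|r^{-\varepsilon}P\Phi(t)\|_{L^\infty(\mathbb R^4)}\lesssim|t|^{-\frac32-\gamma}\big(\|\Phi_0\|_{N,\varepsilon}+\|\Phi_1\|_{N-1,\varepsilon}\big).\tag{3}$$

(iii) Estimate (3) fails as $t\to\infty$ with any larger exponent. This remains so if $N$ is arbitrarily large and the left side is restricted to a slab $|z|\le R$.

The case $\varepsilon=0$, $N=3$ already implies (1). It holds in the whole bulk, has no weight, and uses one derivative fewer.

Call $(q,p)$ *admissible* if $2\le q\le\infty$, $2\le p<\infty$ and $\frac1q+\frac3{2p}\le\frac34$. The endpoint $(2,6)$ is included.

**Theorem 2 (global Strichartz estimates).**

(i) There is a unitary operator $U:L^2(\mathbb R^4)\to\operatorname{Ran}P$, acting only in $z$, such that $F(H)P=UF(-\Delta_{x,z})U^*$ for all bounded Borel $F$. Both $U$ and $U^*$ are bounded on $L^p(\mathbb R^4)$ for $1<p<\infty$.

(ii) Let $(q,p)$ and $(\tilde q,\tilde p)$ be admissible, with $\frac1q+\frac4p=2-\kappa=\frac1{\tilde q'}+\frac4{\tilde p'}-2$. Solutions of $(\partial_t^2+H)\Phi=G$ satisfy, on $\mathbb R\times\mathbb R^4$,
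$$\|P\Phi\|_{L^q_tL^p_{x,z}}\lesssim\|H^{\kappa/2}\Phi_0\|_2+\|H^{(\kappa-1)/2}\Phi_1\|_2+\|G\|_{L^{\tilde q'}_tL^{\tilde p'}_{x,z}}.$$
If $G=0$, no pair $(\tilde q,\tilde p)$ is needed.

(iii) If $G=0$, then $\|r^{-1/2}P\Phi\|_{L^\infty_zL^2_{t,x}}\lesssim\|H^{1/4}\Phi_0\|_2+\|H^{-1/4}\Phi_1\|_2$.

In particular, the $L^{10/3}$ estimate of [B1] holds globally. On a slab, the same norm of the data controls every $L^p$ norm with $2\le p\le\frac{10}3$.

For the last result, label even functions by $\nu=1$ and odd functions by $\nu=2$. Let $\varphi_\nu(z,m)$ have parity $\nu$ and solve $-\varphi''+\frac{15}4r^{-2}\varphi=m^2\varphi$ on $z>0$, with
$$(\varphi_1,\varphi_1')|_{z=0^+}=(1,-\tfrac32),\qquad(\varphi_2,\varphi_2')|_{z=0^+}=(0,1).$$
These functions are entire and even in $m$. We have $\varphi_1(\cdot,0)=f_0$ and $\varphi_2(\cdot,0)=g_0/4$, where $g_0=\operatorname{sgn}(z)(r^{5/2}-r^{-3/2})$. With the usual notation for Bessel functions, set $\Pi_\nu(m)=\varphi_\nu(z,m)\varphi_\nu(z',m)$ and
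$$w_\nu(m)=\frac{4m^{2\nu-3}}{\pi^2H^{(1)}_\nu(m)H^{(2)}_\nu(m)},\qquad \rho_\nu(\mu)=\frac{\mu^{2\nu-2}I_\nu(\mu)}{K_\nu(\mu)\,[K_\nu(\mu)^2+\pi^2I_\nu(\mu)^2]}.$$
The resonances in Bachelot's problem are the zeros $\zeta$ of $H^{(1)}_\nu$ with $-\pi<\arg\zeta<0$. The resonant states are the $\varphi_\nu(\cdot,\zeta)$.

**Theorem 3 (resonance expansion).** Let $\Phi_0,\Phi_1\in L^2$ have compact support, and put $s=(t^2-|x-x'|^2)^{1/2}$. Consider the region where $t>(|x-x'|^2+(|z|+|z'|)^2)^{1/2}$ for all $(x',z')$ in the supports. In this region
$$\Phi(t,x,z)=\int(\Phi_0\,\partial_tE+\Phi_1E)\,dx'dz',\qquad E=E_1(s;z,z')+E_2(s;z,z'),\tag{4}$$
and the following hold.

(i) If $0<\theta<\pi$ and $H^{(1)}_\nu$ has no zero on the ray $\arg m=-\theta$, then
$$E_\nu=\frac1{4\pi s}\operatorname{Re}\sum_\zeta\zeta^{2\nu-1}H_1^{(2)}(\zeta s)\Pi_\nu(\zeta)-\frac1{8\pi s}\operatorname{Re}\int_0^{e^{-i\theta}\infty}mH_1^{(2)}(ms)w_\nu(m)\Pi_\nu(m)\,dm.\tag{5}$$
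The sum is over the finitely many zeros of $H^{(1)}_\nu$ with $-\theta<\arg\zeta<0$.

(ii) Let $\zeta_*\approx0.429-1.281i$ be the unique zero of $H^{(1)}_2$ in the fourth quadrant. Then
$$E_1=-\frac1{4\pi s}\int_0^\infty K_1(\mu s)\rho_1(\mu)\Pi_1(i\mu)\,d\mu,\tag{6}$$
$$E_2=\frac1{4\pi s}\int_0^\infty K_1(\mu s)\rho_2(\mu)\Pi_2(i\mu)\,d\mu+\frac1{4\pi s}\operatorname{Re}\big[\zeta_*^3H_1^{(2)}(\zeta_*s)\Pi_2(\zeta_*)\big].\tag{7}$$
The even kernel does not oscillate at all:
$$(-\partial_s)^nE_1<0\qquad\text{for all } n\ge0\text{ and }s>|z|+|z'|.\tag{8}$$

(iii) As $t\to\infty$, locally uniformly in $(x,z)$,
$$\Phi=-\frac{2f_0(z)}{\pi t^6}\int\Phi_1f_0+O(t^{-7}),\tag{9}$$
and for odd data
$$\Phi=\frac{360\,g_0(z)}{\pi t^{12}}\int\Phi_1g_0+O(t^{-13}).\tag{10}$$
Suppose the relevant integral is nonzero. Let $V\subset C([0,1]_z)$ be spanned by finitely many resonant states. Then for fixed $x$ there is $c>0$ such that $\operatorname{dist}(\Phi(t,x,\cdot),V)\ge c\|\Phi(t,x,\cdot)\|_{C[0,1]}$ for large $t$.

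Each resonant term in (5) is built from a resonant state and the damped Klein–Gordon wave $H_1^{(2)}(\zeta s)/s$ of complex mass $\zeta$. Thus (5) is a rigorous form of the expansion proposed in [B1]. By (iii), the remainder cannot be dropped, whatever coefficients are given to the resonant states.

**Borrowed ideas.** The subordination of waves to the Schrödinger group in §3 comes from [MS, DPR]. Faster weighted decay for the pure inverse-square potential appears in [B2, KoT]. The use of the Carleson–Hunt theorem for symbols of bounded variation in §5 follows Karlovich [K]. The contour rotation in §6 is the classical splitting into poles and a branch-cut integral.

## 2. The generalized eigenfunctions

Identify a function of parity $\nu$ with its restriction to $z>0$. For $z\ge0$ and $m>0$, put $M_\nu=|H^{(1)}_\nu|$ and
$$u_\nu(z,m)=(-1)^\nu\sqrt{mr}\,\frac{J_\nu(m)Y_2(mr)-Y_\nu(m)J_2(mr)}{M_\nu(m)}=\sqrt{w_\nu(m)}\,\varphi_\nu(z,m).\tag{11}$$
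The second equality follows from the Wronskian identities at $z=0$.

Let $F_\nu k(m)=\int_0^\infty k(z)u_\nu(z,m)\,dz$. We use the spectral representation of [B1, Lemmas 3.2 and 3.4]. The map $F_2$ is unitary on $L^2(\mathbb R_+)$. The map $F_1$ annihilates $f_0$ and is unitary from $f_0^\perp$ onto $L^2(\mathbb R_+)$. Both turn $h$ into multiplication by $m^2$. Hence, after a Fourier transform in $x$, $\sqrt H$ acts on $\operatorname{Ran}P$ as multiplication by
$$\omega=(|\xi|^2+m^2)^{1/2}.$$

Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\vartheta=m\partial_m$, or $y\partial_y$ for functions of $y$. We write $O^*$ for a bound that also holds after any power of $\vartheta$ is applied.

Say that $v(z,m)$ has *order* $a>0$ if $v=\sum_{\ell\in\{-1,0,1\}}e^{i\ell mz}v_\ell(z,m)$ where, uniformly in $z\ge0$,
$$v_\ell=O^*\big(\min(1,mr)^a\big),\qquad\int_0^\infty|\partial_mv_\ell|\,dm\lesssim1.\tag{12}$$
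A function of order $a$ also has every smaller positive order.

**Lemma 4.** The function $u_1$ has order $\frac12$. The functions $u_2$ and
$$\tilde u_1(z,m)=u_1(z,m)-f_0(z)u_1(0,m)$$
have order $\frac52$. For $u_1$ and $u_2$, the component $v_0$ is supported in $mr\le2$.

*Proof.* The series for Bessel functions [DLMF, §10.2, §10.8] give, for $0<y\le2$,
$$\frac{J_\nu}{M_\nu}=O^*(y^{2\nu}),\qquad\frac{Y_\nu}{M_\nu}=-1+O^*(y^{2\nu}),$$
$$\sqrt y\,J_2=O^*(y^{5/2}),\qquad\sqrt y\,Y_2=-\tfrac4\pi y^{-3/2}+O^*(y^{1/2}).$$
Since $m\le mr$, we get for $mr\le2$
$$u_\nu=O^*\big(m^{2\nu}(mr)^{-3/2}+(mr)^{5/2}\big)=O^*\big((mr)^{2\nu-3/2}\big).$$
In $\tilde u_1$ the two terms coming from $-\frac4\pi y^{-3/2}$ cancel exactly. So in the same region
$$\tilde u_1=O^*\big(m^2(mr)^{1/2}+(mr)^{5/2}\big)=O^*\big((mr)^{5/2}\big).$$

Next let $A_\nu(y)=\sqrt y\,e^{-iy}H^{(1)}_\nu(y)$. It has no positive zero, and for $y\ge1$ it equals a nonzero constant plus $O^*(1/y)$ [DLMF, §10.17]. With $c_\nu=(-1)^\nu\overline{A_\nu}/|A_\nu|$, formula (11) reads
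$$u_\nu=\operatorname{Im}\big(e^{imz}A_2(mr)c_\nu(m)\big).$$
Here $|c_\nu|=1$ and $\vartheta c_\nu=O^*(\min(m,m^{-1}))$. For $u_\nu$ take
$$v_0=\chi(mr)u_\nu,\qquad v_1=\overline{v_{-1}}=\frac{1-\chi(mr)}{2i}A_2(mr)c_\nu(m).$$
The function $v_1$ is bounded and vanishes for $mr\le1$. For $mr\ge1$,
$$\vartheta v_1=O^*\big((mr)^{-1}+\min(m,m^{-1})\big).$$
This gives the first part of (12). Integrating the bounds for $\vartheta v_\ell$ against $dm/m$ gives the second.

For $\tilde u_1$ keep the same $v_{\pm1}$ and take
$$v_0=\chi(mr)\tilde u_1-(1-\chi(mr))f_0(z)u_1(0,m).$$
The function $u_1(0,m)=2/(\pi|A_1(m)|)$ is bounded, and $\vartheta u_1(0,m)=O^*(\min(m^{1/2},m^{-1}))$. So (12) holds again. ∎

## 3. Proof of the decay estimates

Write $r'=1+|z'|$, and let $(a,b)$ be one of the three pairs. Van der Corput's lemma will be used in the following form: if $\phi$ is real and $|\phi''|\ge\delta$ on an interval, then
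$$\Big|\int e^{i\phi}B\Big|\lesssim\delta^{-1/2}\Big(\sup|B|+\int|B'|\Big).$$

**Lemma 5.** Let $v$ have order $a$ and $v'$ have order $b$. Uniformly in $\Lambda>0$ and $\tau\neq0$,
$$\Big|\int_0^\infty e^{i\tau m^2}\chi(m/\Lambda)v(z,m)v'(z',m)\,dm\Big|\lesssim(rr')^\varepsilon\min(\Lambda,|\tau|^{-1/2})^{1+2\gamma}.$$

*Proof.* Put $\alpha=\min(\varepsilon,a)$ and $\beta=\min(\varepsilon,b)$. Then $\alpha\le\gamma\le\beta\le\varepsilon$ and $\alpha+\beta=2\gamma$. Let
$$\Omega(m)=\min(1,mr)^a\min(1,mr')^b\le m^{2\gamma}r^\alpha r'^\beta.$$
Integrating this inequality over $m\le2\Lambda$ gives the bound with $\Lambda$.

For the other bound, it suffices to treat $\int e^{i\phi}B\,dm$, where
$$\phi=\tau m^2+ym,\qquad|y|\le r+r',\qquad B=\chi(m/\Lambda)v_\ell v'_{\ell'}=O^*(\Omega).$$
Let $\mu=\max(|\tau|^{-1/2},(r+r')/|\tau|)$, and split the integral using $\chi(m/\mu)$.

On $(0,2\mu]$, the supremum plus the variation of $v_\ell$ is $O(\min(1,\mu r)^a)$. If $\mu r\le1$, this follows by integrating the first bound in (12). If $\mu r>1$, it is immediate from (12). The analogous bound holds for $v'_{\ell'}$. By van der Corput's lemma, the piece containing $\chi(m/\mu)$ is $O(|\tau|^{-1/2}\Omega(\mu))$.

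For $m\ge\mu$ we have $|\phi'|\ge|\tau|m$, and $1/\phi'=O^*(1/(|\tau|m))$. Also $\Omega(m)\le(m/\mu)^5\Omega(\mu)$. Four integrations by parts bound the other piece by a constant times
$$\int_\mu^\infty\frac{\Omega(m)\,dm}{(|\tau|m^2)^4}\le\frac{\mu\,\Omega(\mu)}{(|\tau|\mu^2)^4}\le|\tau|^{-1/2}\Omega(\mu).$$

It remains to show that $\Omega(\mu)\lesssim(rr')^\varepsilon|\tau|^{-\gamma}$. There are three cases.

* If $r+r'\le|\tau|^{1/2}$, then $\mu=|\tau|^{-1/2}$ and $\Omega(\mu)\le|\tau|^{-\gamma}r^\alpha r'^\beta$.
* If $r+r'>|\tau|^{1/2}$ and $r\ge r'$, then $\Omega(\mu)\le(\mu r')^\gamma\le(2rr'/|\tau|)^\gamma$.
* If $r+r'>|\tau|^{1/2}$ and $r'\ge r$, then $2r'|\tau|^{-1/2}>1$, and
$$\Omega(\mu)\le(2rr'/|\tau|)^\alpha\,(2r'|\tau|^{-1/2})^{\beta-\alpha}\lesssim r^\alpha r'^\beta|\tau|^{-\gamma}.\qquad∎$$

### Proof of Theorem 1(i)

Treat the even and odd parts of $f$ separately. In parity $\nu$, the operator $T_\lambda=e^{it\sqrt H}\psi(\sqrt H/\lambda)P$ has the half-space kernel
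$$\mathcal K=(2\pi)^{-3}\iint e^{i(x-x')\cdot\xi+it\omega}\psi(\omega/\lambda)\,v(z,m)v'(z',m)\,d\xi\,dm,$$
with $v=v'=u_\nu$. In class (K), the even part of $f$ is orthogonal to $f_0$ for almost every $x'$, so we may use $v'=\tilde u_1$ instead of $u_1$. By Lemma 4, in every case $v$ has order $a$ and $v'$ has order $b$.

Let $\operatorname{supp}\psi\subset[1/L,L]$ and $\Lambda=L\lambda$. Fourier inversion in the variable $\omega^2/\lambda^2$ gives
$$e^{it\omega}\psi(\omega/\lambda)=\chi(|\xi|/\Lambda)\chi(m/\Lambda)\int_{\mathbb R}e^{i\sigma(|\xi|^2+m^2)/\lambda^2}W(\sigma)\,d\sigma,\tag{13}$$
where
$$W(\sigma)=\frac1{2\pi}\int_0^\infty e^{i\lambda t\sqrt y-i\sigma y}\psi(\sqrt y)\,dy.$$
Van der Corput's lemma gives $|W|\lesssim(1+\lambda|t|)^{-1/2}$. Outside the set $\lambda|t|/(4L)\le|\sigma|\le L\lambda|t|$, integration by parts gives $|W|\lesssim(1+|\sigma|+\lambda|t|)^{-10}$. Therefore
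$$\int|W(\sigma)|(1+|\sigma|)^{-2-\gamma}d\sigma\lesssim(1+\lambda|t|)^{-3/2-\gamma}.\tag{14}$$

Insert (13) in $\mathcal K$ and put $\tau=\sigma/\lambda^2$. For fixed $\sigma$, the integrals in $\xi$ and $m$ separate.

The $\xi$ integral is trivially $O(\Lambda^3)$. It is also $O(|\tau|^{-3/2})$, because it is the free Schrödinger kernel convolved with a function whose $L^1$ norm is independent of $\Lambda$. Lemma 5 bounds the $m$ integral. The product is
$$O\big((rr')^\varepsilon\lambda^{4+2\gamma}(1+|\sigma|)^{-2-\gamma}\big).$$
By (14), $|\mathcal K|\lesssim(rr')^\varepsilon\lambda^{4+2\gamma}(1+\lambda|t|)^{-3/2-\gamma}$, which proves (2). ∎

### Proof of Theorem 1(ii)

We claim that, for $\lambda\ge1$ and $f\in D(H^{\lfloor n/2\rfloor})$ in the given class,
$$\|r^{-\varepsilon}T_\lambda f\|_\infty\lesssim|t|^{-3/2-\gamma}\lambda^{5/2+\gamma-n}\|f\|_{n,\varepsilon}.\tag{15}$$
For $n=0$ this follows from (2), and it then holds for all $\lambda>0$.

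We have $T_\lambda f=\lambda^{-2}\tilde T_\lambda Hf$, where $\tilde T_\lambda$ is defined using $y^{-2}\psi(y)$. Moreover $H$ preserves each class, and $\|Hf\|_{n-2,\varepsilon}\lesssim\|f\|_{n,\varepsilon}$. Thus (15) for $n-2$ implies (15) for $n$, and only $n=1$ remains.

Let $f^\flat=\mathbf 1_{|z|>2/\lambda}f$. Let $f_1$ be the convolution of $f^\flat$ with a standard radial mollifier on $\mathbb R^4$ of radius $1/\lambda$. The trace inequality $\|f(\cdot,z)\|_{L^1_x}\le\|\partial_zf\|_1$ gives
$$\|r^\varepsilon(f-f^\flat)\|_1\lesssim\lambda^{-1}\|f\|_{1,\varepsilon}.$$
It also shows that $\nabla f^\flat$ is a measure with $\int r^\varepsilon|\nabla f^\flat|\lesssim\|f\|_{1,\varepsilon}$. The weight varies by a bounded factor on unit balls, so
$$\|f-f_1\|_{0,\varepsilon}\lesssim\lambda^{-1}\|f\|_{1,\varepsilon},\qquad\|f_1\|_{2,\varepsilon}\lesssim\lambda\|f\|_{1,\varepsilon}.\tag{16}$$
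The function $f_1$ lies in $W^{2,2}(\mathbb R^4)$ and vanishes near $z=0$, so $f_1\in D(H)$. It is odd if $f$ is odd.

In class (K), fix $k_0\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\int k_0f_0=1$, and replace $f_1$ by $Qf_1$, where $Qg=g-k_0\int gf_0\,dz$. Then $Qf_1$ belongs to $D(H)$ and to class (K). Since $Qf=f$ and $Q$ is bounded for each norm $\|\cdot\|_{n,\varepsilon}$, (16) still holds.

Now apply (15) with $n=0$ to $f-f_1$, and with $n=2$ to $f_1$. This gives the case $n=1$.

Finally choose $\psi$ with $\sum_{\lambda\in2^{\mathbb Z}}\psi(\cdot/\lambda)=1$ on $(0,\infty)$. For the sine term use $y^{-1}\psi(y)$, which produces a factor $\lambda^{-1}$. By (15), the contribution of $\Phi_j$ is at most a constant times
$$|t|^{-3/2-\gamma}\Big(\sum_{\lambda<1}\lambda^{5/2+\gamma-j}+\sum_{\lambda\ge1}\lambda^{5/2+\gamma-N}\Big)\|\Phi_j\|_{N-j,\varepsilon}.$$
Both sums converge. ∎

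## 4. Optimality: proof of Theorem 1(iii)

Suppose (3) holds on a slab $|z|\le R$, for large $t$ and some $N$, with $\gamma'$ in place of $\gamma$. We have
$$\gamma=\min\Big(\varepsilon,\ \frac{a+\varepsilon}2,\ \frac{a+b}2\Big),$$
and we bound $\gamma'$ by each of these three numbers.

Take $\nu=1$ in classes (G) and (K), and $\nu=2$ in class (O). Fix $z\in(0,R)$. As $m\to0$,
$$w_1=m+O^*(m^2),\qquad w_2=\tfrac14m^5+O^*(m^6).\tag{17}$$
Since $\varphi_\nu(z,0)>0$, we have $u_\nu(z,m)\gtrsim m^a$ for small $m$.

We use data $\Phi_1=0$, $\Phi_0=g\otimes k$, where $\hat g\in C_c^\infty$ is fixed and $k$ has parity $\nu$. Then
$$P\Phi(t,x,z)=(2\pi)^{-3}\iint e^{ix\cdot\xi}\cos(t\omega)\hat g(\xi)B(m)\,d\xi\,dm,\qquad B=u_\nu(z,\cdot)F_\nu k.\tag{18}$$

Fix a nonzero $\eta\in C_c^\infty(1,2)$ with $\eta\ge0$. For $0<\mu\le1$ and $T\ge0$, define $k_{\mu,T}\in\operatorname{Ran}P$ by $F_\nu k_{\mu,T}=e^{-imT}\eta(m/\mu)$. The data $g\otimes k_{\mu,T}$ lie in the required class and in every $D(H^n)$. Lemma 4 and integration by parts give, for every $M$,
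$$|k_{\mu,T}(z')|\lesssim\mu(1+\mu|z'-T|)^{-M}+\mu\mathbf 1_{\mu r'\le2},\qquad z'>0.$$
The same bound holds for each $h^nk_{\mu,T}$. Using $k''=\frac{15}4r^{-2}k-hk$, and $\|k'\|_{L^1(I)}\lesssim\|k\|_{L^1(I)}+\|k''\|_{L^1(I)}$ on unit intervals $I$, we obtain
$$\|g\otimes k_{\mu,T}\|_{N,\varepsilon}\lesssim(T+\mu^{-1})^\varepsilon.\tag{19}$$

**First bound.** Take $\mu$ small and fixed, $k=k_{\mu,t}$, $\hat g(0)=1$ and $x=0$. The two phases in (18) are $t(\omega-m)$ and $-t(\omega+m)$. The second is nonstationary in $m$ and contributes $O(t^{-\infty})$. For the first, stationary phase at $\xi=0$ gives
$$\int e^{it(\omega-m)}\hat g\,d\xi=e^{3\pi i/4}(2\pi m/t)^{3/2}+O(t^{-5/2}),$$
uniformly for $m\in[\mu,2\mu]$. Hence $|P\Phi(t,0,z)|\gtrsim t^{-3/2}$. By (19) the data have norm $O(t^\varepsilon)$, so $\gamma'\le\varepsilon$.

**A formula near the light cone.** For the other two bounds, let $\hat g\ge0$ be nonzero, radial and supported in $\frac12\le p\le\frac32$, where $p=|\xi|$. Evaluate (18) at $|x|=t+c$, with $c\in\{0,\pi/2\}$. Integration over angles produces the product $\sin(p|x|)\cos(t\omega)$. The part with phase $p|x|+t\omega$ is nonstationary in $p$, uniformly in $m$. With $y=\omega-p$, we get
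$$P\Phi=\frac1{4\pi^2|x|}\iint p\,\hat g(p)\sin(cp-ty)B(m)\,dm\,dp+O(t^{-\infty}\|B\|_1).\tag{20}$$

**Second bound.** Take $k=k_{\mu,0}$ with $\mu=\frac14t^{-1/2}$, and $c=\pi/2$. On the support of the integrand, $0\le ty\le tm^2/(2p)\le\frac14$. So the sine in (20) is at least $\frac12$, and $|P\Phi|\gtrsim t^{-1}\mu^{1+a}$. By (19),
$$t^{-3/2-\gamma'}\gtrsim t^{-1}\mu^{1+a+\varepsilon}.$$
Thus $\gamma'\le(a+\varepsilon)/2$.

**Third bound.** Fix a nonzero $k_1\in C_c^\infty(0,\infty)$ with $k_1\ge0$, extended with parity $\nu$. Take $k=k_1$ in classes (G) and (O), and $k=hk_1$ in class (K).

Then $B$ is real. It decays rapidly at infinity with all its derivatives, because $F_\nu k=m^{-2l}F_\nu h^lk$ for every $l$. By (11) and (17), near $m=0$,
$$B=c_0m^{2n+1}+O^*(m^{2n+2}),\qquad c_0>0,\quad 2n+1=a+b.$$
Change variables by $m^2=y(2p+y)$. Then
$$B\,dm=\big(c_0p(2p)^ny^ne^{-y}+e_p(y)\big)dy,$$
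where $e_p=O^*(y^{n+1/2})$ near $0$, and $e_p$ decays rapidly at infinity with all its derivatives. These bounds are uniform in $p$.

Split $\int e^{-ity}e_p\,dy$ using $\chi(ty)$, and integrate the outer piece by parts $n+2$ times. Both pieces are $O(t^{-n-3/2})$. Since $\int_0^\infty e^{-ity}y^ne^{-y}dy=n!(1+it)^{-n-1}$,
$$\int\sin(cp-ty)B\,dm=\frac{c_0\,n!\,p(2p)^n}{t^{n+1}}\sin\Big(cp-\frac{(n+1)\pi}2\Big)+O(t^{-n-3/2}).$$
Choose $c=0$ if $n\in\{0,2\}$, and $c=\pi/2$ if $n=1$. The last sine then has no zero for $\frac12\le p\le\frac32$. By (20), $|P\Phi|\gtrsim t^{-n-2}$ for these fixed data. Hence $\gamma'\le n+\frac12=(a+b)/2$. ∎

## 5. Proof of Theorem 2

(i) Let $\mathcal F_1$ and $\mathcal F_2$ be the unitary cosine and sine transforms. Define $U=F_\nu^*\mathcal F_\nu$ on functions of parity $\nu$. The $L^2$ assertions follow from the spectral representation in §2.

In the decomposition of $u_\nu$, the component $v_0$ is bounded and supported in $m\le2/r$. Hence $\int z|v_0|\,dm\lesssim1$, and $e^{-imz}v_0$ has uniformly bounded variation in $m$. Absorbing it into $v_1$, we obtain
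$$u_\nu=\sum_\pm e^{\pm imz}d_\pm(z,m),\qquad d_\pm(z,0^+)=0,\qquad\sup_z\int_0^\infty|\partial_md_\pm|\,dm<\infty.$$

Let $k$ be a Schwartz function of parity $\nu$. Then $\mathcal F_\nu k$ is a constant multiple of $\hat k$ on $m>0$. By Fubini's theorem,
$$\int_0^\infty e^{\pm imz}d_\pm(z,m)\hat k(m)\,dm=\int_0^\infty(\partial_md_\pm)(z,M)\int_M^\infty e^{\pm imz}\hat k(m)\,dm\,dM.$$
Therefore
$$|Uk(z)|\lesssim\mathcal Ck(z)+\mathcal Ck(-z),\qquad\mathcal Ck(z)=\sup_M\Big|\int_M^\infty e^{imz}\hat k(m)\,dm\Big|.$$
The Carleson–Hunt theorem [G, Chapter 6] states that $\mathcal C$ is bounded on $L^p(\mathbb R)$ for $1<p<\infty$. So $U$ is bounded on $L^p(\mathbb R)$, and by Fubini's theorem on $L^p(\mathbb R^4)$. Duality gives the bound for $U^*$.

(ii) The function $U^*\Phi$ solves the flat wave equation on $\mathbb R^{1+4}$ with source $U^*G$. The stated inequality holds for that equation with $-\Delta$ in place of $H$ [KeT, Corollary 1.3]. Now use $P\Phi=U(U^*\Phi)$, part (i), and $\|(-\Delta)^{\kappa/2}U^*f\|_2=\|H^{\kappa/2}Pf\|_2$.

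(iii) Let $f$ have parity $\nu$, and let $g(\xi,m)$ be its transform under $F_\nu$ and the unitary Fourier transform in $x$. By density, assume $g$ has compact support in $m>0$. Change variables from $m$ to $\omega$, so that $dm=\omega\,d\omega/m$. Plancherel's theorem in $(t,x)$ gives, for fixed $z$,
$$\|e^{it\sqrt H}Pf(\cdot,z)\|^2_{L^2_{t,x}}=2\pi\iint\frac{u_\nu(z,m)^2}m\,\omega\,|g|^2\,dm\,d\xi.$$
Lemma 4 gives $u_\nu^2\lesssim mr$, so the right side is $O(r\|H^{1/4}f\|_2^2)$. Apply this to the two half-waves that make up $P\Phi$. ∎

## 6. Proof of Theorem 3

We use the following classical facts.

* **Growth in $m$.** Iterating the Volterra equation for $\varphi_\nu$ gives $|\varphi_\nu(z,m)|\le C_Le^{|z||\operatorname{Im}m|}$ for $|z|\le L$ and $m\in\mathbb C$.
* **Hankel asymptotics** [DLMF, §10.17]. In the sector $-\theta\le\arg m\le0$, as $|m|\to\infty$, we have $H^{(1)}_\nu H^{(2)}_\nu\sim2/(\pi m)$ and $|H_1^{(2)}(m)|\lesssim|m|^{-1/2}e^{-|\operatorname{Im}m|}$.
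* **Macdonald's theorem** [W, §15.7]. The function $K_\nu$ has no zero in $|\arg|\le\pi/2$. In $|\arg|<\pi$, $K_1$ has no zero and $K_2$ has exactly one conjugate pair of zeros.

The functions $H^{(1)}_\nu(m)$ and $H^{(2)}_\nu(m)$ are constant multiples of $K_\nu(e^{-i\pi/2}m)$ and $K_\nu(e^{i\pi/2}m)$, respectively. So $H^{(2)}_\nu$ has no zero in $-\pi\le\arg m\le0$. In the open fourth quadrant, $H^{(1)}_1$ has no zero and $H^{(1)}_2$ has exactly one. Its numerical value, quoted from [B1], is not used in the proof.

### Proof of (4) and (i)

Since the cosine propagator is the time derivative of the sine propagator, we may assume $\Phi_0=0$. By the bounds above, the integral in (5) converges locally uniformly for $s>|z|+|z'|$, together with its $s$-derivatives.

The claim is local in $(t,x,z)$. By a partition of unity and density, we may assume that $\Phi_1\in C_c^\infty(\{z\ne0\})$ is real and supported in $X\times[-L,L]$, where $X$ is compact and $s>|z|+L$ for all $x'\in X$. Put
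$$\tilde f_\nu(x',m)=\frac12\int_{\mathbb R}\Phi_1(x',z')\varphi_\nu(z',m)\,dz'.$$
This function is entire in $m$. Moving powers of $h$ onto $\Phi_1$ shows that it is $O((1+|m|)^{-M}e^{L|\operatorname{Im}m|})$ for every $M$.

The sine propagator of the Klein–Gordon equation of mass $m$ on $\mathbb R^{1+3}$ has kernel $-mJ_1(ms)/(4\pi s)$ strictly inside the forward cone. In particular, the massless graviton contributes nothing there. The spectral representation gives
$$\Phi=-\sum_\nu\int_X\frac1{4\pi s}\int_0^\infty mJ_1(ms)\,w_\nu(m)\varphi_\nu(z,m)\tilde f_\nu(x',m)\,dm\,dx'.$$

All factors are real, so we may replace $J_1$ by $H_1^{(2)}$ and take the real part. Rotate the contour clockwise to $\arg m=-\theta$. The small arc contributes nothing in the limit, because the integrand is $O(|m|)$ near $0$. The large arc contributes nothing because $s>|z|+L$. Hence the integral over $(0,\infty)$ equals the integral over the ray minus $2\pi i$ times the sum of the residues.

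The poles are at the zeros $\zeta$ of $H^{(1)}_\nu$ in the sector. There are finitely many, by the asymptotics at $0$ and $\infty$. At such a zero, the Wronskian identity gives $(H^{(1)}_\nu)'(\zeta)H^{(2)}_\nu(\zeta)=4i/(\pi\zeta)$. So the pole is simple and
$$\operatorname{Res}_\zeta w_\nu=\frac{\zeta^{2\nu-2}}{\pi i}.$$
On the ray we may interchange the $z'$ and $m$ integrals, by absolute convergence. This proves (4) and (5). Since $\Phi_1$ was arbitrary, $E$ does not depend on $\theta$, and neither do its even and odd parts $E_\nu$.

### Proof of (ii)

For $\mu>0$, the connection formulas [DLMF, §10.27] give
$$H_1^{(2)}(-i\mu s)=-\frac2\pi K_1(\mu s),$$
$$(H^{(1)}_\nu H^{(2)}_\nu)(-i\mu)=\frac4{\pi^2}K_\nu(\mu)\big((-1)^\nu K_\nu(\mu)+i\pi I_\nu(\mu)\big)\ne0.$$
So $\theta=\pi/2$ is allowed. Along $m=-i\mu$, the function $\Pi_\nu$ is real and
$$\operatorname{Re}\big[mH_1^{(2)}(ms)w_\nu(m)\,dm\big]=2(-1)^{\nu-1}K_1(\mu s)\rho_\nu(\mu)\,d\mu.$$
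With the count of zeros above, this gives (6) and (7).

Checking the initial conditions at $z=0$ shows that
$$\varphi_1(z,i\mu)=\mu\sqrt r\,\big(K_1(\mu)I_2(\mu r)+I_1(\mu)K_2(\mu r)\big)>0.$$
Also $\rho_1>0$. The functions $1/s$ and $K_1(\mu s)=\int_0^\infty e^{-\mu s\cosh y}\cosh y\,dy$ are strictly completely monotone in $s$, and so is their product. Differentiating (6) under the integral sign proves (8).

### Proof of (iii)

Let $|z|,|z'|\le L$. As $\mu\to0$,
$$\rho_1=\tfrac12\mu^4+O(\mu^5),\qquad\rho_2=\tfrac1{64}\mu^{10}+O(\mu^{11}),\qquad\Pi_\nu(i\mu)=\Pi_\nu(0)+O(\mu^2).$$
For $\mu\ge1$ we have $|\rho_\nu(\mu)\Pi_\nu(i\mu)|\lesssim\mu^3e^{2L\mu}$. So this range contributes an exponentially small amount as $s\to\infty$. The resonant term in (7) is also exponentially small.

The identity $\int_0^\infty y^{2n}K_1(y)\,dy=2^{2n-1}(n-1)!\,n!$, with $n=2$ and $n=5$, now gives
$$E_1=-\frac{2f_0(z)f_0(z')}{\pi s^6}+O(s^{-7}),\qquad E_2=\frac{360\,g_0(z)g_0(z')}{\pi s^{12}}+O(s^{-13}).$$
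Since $\partial_s(K_1(\mu s)/s)=-\mu K_2(\mu s)/s$, the same bounds give $\partial_sE_1=O(s^{-7})$ and $\partial_sE_2=O(s^{-13})$. For bounded $x$ and $x'$ we have $s=t+O(1/t)$. Formulas (9) and (10) follow from (4), because $E_1$ does not contribute for odd data.

Finally, on $(0,1)$ each resonant state is an eigenfunction of $-\partial_z^2+\frac{15}4r^{-2}$ with eigenvalue $\zeta^2\ne0$. The functions $f_0$ and $g_0$ have eigenvalue $0$. Eigenfunctions with distinct eigenvalues are linearly independent, so $f_0$ and $g_0$ lie at positive distance from the finite-dimensional space $V$. The last assertion follows from (9) and (10). ∎
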